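# Unique Channels and an Exact Hall Law for Incompressible Vortex Flow in Impure 2D Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flux flow in a disordered film with logarithmic vortex repulsion, in the long-wavelength description where the flow is incompressible and shear stress is neglected. The static pinning force on the vortex rows, which is the origin of the moving glass, is kept to all orders. For every pinning strength and velocity we prove that the channel patterns of a sample form one ordered family, independent of the Magnus force. We also prove that the largest transverse pinning force any steady state can supply tends to zero as the sample grows. The Hall angle therefore obeys $F\sin\Phi_H=aV$, with $F$ the drive, $V$ the mean velocity and $a$ the Magnus coefficient. Channels reduce the angle by an exactly known factor, but its vanishing at finite velocity is, in this description, a finite-size effect. The result is stable against small additional forces of arbitrary form.

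---

A vortex lattice driven through random pinning can flow plastically, as a stack of sliding rows, or as an ordered solid [1]. The Hall effect is a sensitive probe of these states. The Magnus force pushes the flow sideways, and the measured angle shows how much of this push the pinning can resist.

Vinokur, Geshkenbein, Feigel'man and Blatter argued that the mean pinning force points along the velocity, so that pinning leaves the Hall conductivity unchanged [2]. Their argument presupposes that the moving state has no other preferred direction. Giamarchi and Le Doussal showed that the vortex rows supply one. The rows see static disorder, follow fixed channels, and should withstand a finite transverse force [3]. Balents, Marchetti and Radzihovsky added a static random drag and argued that the rows form a smectic [4].

Holmlund simulated 480 logarithmically interacting vortices with a Magnus force [5]. He found channels fixed by the pinning configuration, and a Hall angle that falls to zero at finite velocity. Transverse thresholds have since been seen in other simulations [6,7], and Fangohr *et al.* found one that levels off between 1000 and 3000 vortices [7]. The analytical case for such a threshold rests on scaling and perturbative renormalization for a compressible lattice.

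In this Letter we treat the incompressible case, to which logarithmic repulsion leads. We prove the uniqueness of the channels, and we prove the relation of Ref. [2] in the presence of the very force that is thought to violate it. The reduction to the continuum equation (3) below is a physical approximation. The two theorems about that equation are rigorous and use no small parameter.

We begin with the dynamics of Ref. [5],

$$
\mathbf v_i+aJ\mathbf v_i=\mathbf F-\sum_{j\ne i}\nabla U_{vv}(\mathbf r_{ij})-\nabla U(\mathbf r_i)+\boldsymbol\xi_i .\tag{1}
$$

Here $J\mathbf v=\mathbf v\times\hat{\mathbf z}$, $U_{vv}=-\ln r$, $U$ is the pinning potential, $\boldsymbol\xi_i$ is thermal noise, and $a>0$. The row spacing is the unit of length.

Linear response shows which terms matter at long wavelength. For a lattice of density $n_0$ and shear modulus $c$, moving along $x$ with speed $V$, a static force $\mathbf f$ causes a displacement $\mathbf u$ given by

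$$
\big[iVk_x(1+aJ)+2\pi n_0P^L+ck^2\big]\mathbf u=\mathbf f ,
$$

where $P^L$ is the longitudinal projector. Compression has a gap $2\pi n_0$, so at small $k$ we have $\mathbf u\simeq(1-P^L)\mathbf f/(iVk_x+ck^2)$. A white random force along $y$, of variance $\Delta$, then gives a mean square displacement

$$
\Delta\int\!\frac{d^2k}{(2\pi)^2}\,\frac{k_x^4/k^4}{V^2k_x^2+c^2k^4}\simeq\frac{\Delta}{4\pi V^2}\ln L \tag{2}
$$

along $y$ in a sample of side $L$. The power-law roughness of Ref. [3], which is known to come from compression modes [3,8], has become a logarithm whose coefficient does not contain $c$. This is compatible with the algebraic smectic order seen in Ref. [9], and a similar stabilizing role of incompressibility is known for flocks [10].

We therefore take the flow to be incompressible and drop the shear stress. Since (2) still diverges, the usual Larkin estimate would give a nonzero transverse threshold. Only a nonlinear treatment can decide whether one exists.

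A steady incompressible flow has a stream function $\phi$. We let every row carry the same current, so that the rows are the lines where $\phi$ is an integer. The force balance is

$$
\mathbf v+aJ\mathbf v=\mathbf F-\nabla\Pi+\mathbf f(\mathbf r,\phi,\mathbf v)+\mathbf e(\mathbf r),\qquad \mathbf v=VJ\nabla\phi .\tag{3}
$$

The pressure $\Pi$ represents the long-range repulsion and $\mathbf f$ is the pinning force. The remainder $\mathbf e$ stands for everything neglected, and is zero unless stated otherwise. The sample is a periodic square of integer side $L$, and $\phi=y+\theta$ with $\theta$ and $\Pi$ periodic. The mean velocity is then $V\hat{\mathbf x}$. A *steady state* is a weak solution with square-integrable $\nabla\theta$, for some drive $\mathbf F$.

The example to keep in mind is

$$
\mathbf f=-\rho(\phi)\nabla U-\mathbf d,\qquad \mathbf d=\tau(\mathbf r)\,\frac{\mathbf v}{\sqrt{v^2+v_0^2}} .\tag{4}
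$$

The smooth, even function $\rho$ of period one is the density profile of the rows. With $\phi=y-u_y$, the first term is the static force of Ref. [3]. The second term, with $\tau\ge0$, is a random drag as in Ref. [4]. For small $v_0$ it acts as dry friction and allows nearly pinned islands.

We write $\langle\cdot\rangle$ for the area average, $\|\cdot\|$ for the corresponding root mean square, and $\mathbb E$ for the disorder average. Only two assumptions are needed.

**(A)** The force $\mathbf f$ is continuous and has period one in $\phi$. It obeys $|\mathbf f|\le M(\mathbf r)$ and is Lipschitz in $\phi$ with constant $\kappa M(\mathbf r)$, where $M$ is bounded in each sample. At fixed $\mathbf r$ and $\phi$,
$$[\mathbf f(\mathbf v)-\mathbf f(\mathbf v')]\cdot(\mathbf v-\mathbf v')\le0 .$$

**(B)** The statistics of $(\mathbf f,M)$ is translation invariant, with $\mathbb EM^2=m^2>0$ finite. Regions more than $r_0\ge1$ apart are independent. Within any disc of radius below $L/4$, the statistics is invariant under the reflection $S$ in any diameter, acting as $\mathbf f\to S\mathbf f(S\mathbf r,-\phi,S\mathbf v)$.

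Both hold for (4) with Poisson distributed circular pins of finite range, of any density and strength.

Define the flux $\mathbf q=V\nabla\phi+J(\mathbf f+\mathbf e)$. Since $J^2=-1$, Eq. (3) reads $J\mathbf q=\mathbf F-\nabla\Pi+aV\nabla\phi$. It can be solved for $\mathbf F$ and $\Pi$ exactly when

$$
\nabla\cdot\mathbf q=0 .\tag{5}
$$

The Magnus force has dropped out, as a uniform Hall term does in two-dimensional conduction [11]. Averaging (3) gives the angle $\Phi_H$ between drive and flow:

$$
F\sin\Phi_H=aV+P,\qquad F\cos\Phi_H=V-\langle f_x+e_x\rangle ,\tag{6}
$$

where $P=\langle f_y+e_y\rangle$ is the transverse pinning force. The Hall angle vanishes when the channels supply $P=-aV$.

Two elementary facts will be used throughout. First, let $\phi=\mathbf p\cdot\mathbf r+\theta$ solve (5), with $\theta$ either periodic or constant on the boundary of a disc. Put

$$\mathbf g=\nabla\theta,\qquad \mathbf w=\mathbf q-V\mathbf p=V\mathbf g+J(\mathbf f+\mathbf e).$$

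Testing (5) with $\theta$ gives

$$
\langle\mathbf g\cdot\mathbf w\rangle=0,\qquad V^2\|\mathbf g\|^2+\|\mathbf w\|^2=\|\mathbf f+\mathbf e\|^2 .\tag{7}
$$

Second, let $\phi'$ be another solution, with no remainder. Put $D=\phi-\phi'$, and let $[D]$ be the distance from $D$ to the nearest integer. Changing first $\mathbf v$ and then $\phi$ in $\mathbf f$, assumption (A) gives

$$
\nabla D\cdot(\mathbf q-\mathbf q')\ge V|\nabla D|^2-\big(\kappa M[D]+|\mathbf e|\big)|\nabla D| .\tag{8}
$$

We turn first to the channels.

**Theorem 1.** *Assume (A) and $\mathbf e=0$. For every sample, every $V>0$ and every real $s$, there is exactly one steady state $\phi_s$ with $\langle\theta\rangle=s$. It does not depend on $a$. Moreover $\phi_s<\phi_{s'}$ almost everywhere for $s<s'$, and $\phi_{s+1}=\phi_s+1$. In a disc with linear boundary values, (5) has exactly one solution.*

Thus the only freedom in the channel pattern is a shift by less than one row. No two patterns cross.

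*Proof.* Freeze the second argument of $\mathbf f$ at $y+\tilde\theta$, with $\tilde\theta\in L^2$. Equation (5) for $\theta$, with the mean fixed, then involves a continuous, strongly monotone map from a Hilbert space to its dual. Such a map is a bijection [12].

The resulting solution obeys (7), and two such solutions obey
$$V\|\nabla(\theta_1-\theta_2)\|\le K\|\tilde\theta_1-\tilde\theta_2\|,\qquad K=\kappa\max M .$$
Hence $\tilde\theta\mapsto\theta$ is continuous with relatively compact range in $L^2$. It has a fixed point by Schauder's theorem [13]. The disc is treated in the same way.

For uniqueness we use a classical test function [13]. Test the difference of two solutions with $D_+/(\delta+D_+)$, where $D_+=\max(D,0)$. By (8) and the Cauchy–Schwarz inequality,

$$\|\nabla\ln(1+D_+/\delta)\|\le K/V .$$

If $D\le0$ on a set of positive area, or on the boundary, Poincaré's inequality bounds the logarithm in $L^2$ uniformly as $\delta\to0$. This forces $D_+=0$. On the torus, therefore, either $D\le0$ or $D>0$ almost everywhere, which gives both uniqueness and ordering. In the disc, exchanging the two solutions gives $D=0$. The relation $\phi_{s+1}=\phi_s+1$ follows from periodicity. ∎

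For $0\le s'-s\le1$ the ordering gives $\|D\|^2\le s'-s$, and (8) gives $V\|\nabla D\|\le K\|D\|$. So $P$ is continuous in $s$, and its values fill an interval. This interval is the range of transverse forces that the channels can withstand. Our main result is that it collapses to zero.

**Theorem 2.** *Assume (A) and (B), and let $L\ge2r_0$ and $0\le e_0\le m$. Let $P_c$ be the supremum of $|P|$ over all steady states with $\|\mathbf e\|\le e_0$. With $\gamma=(V+m)^2/V$ and a numerical constant $C$,*

$$
\mathbb EP_c\le \frac{C\gamma}{[\ln(L/r_0)]^{1/5}}+C\sqrt{(1+\kappa^2)(1+m/V)\,m\,e_0}\,.\tag{9}
$$

*If the supremum is restricted to states with $\|\theta-\langle\theta\rangle\|\le h$, for a given $h\ge r_0$, the first term can be replaced by $C\gamma(h/L)^{1/5}$.*

The idea is to compare a given state with reference flows whose direction is rotated by a small angle. By symmetry these feel no mean transverse force. Their rows cross those of the given state, and each crossing contributes with a definite sign. The sign argument is modeled on Kruzhkov's [14], and the use of reference flows on the methods of Minty and Tartar [15].

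*Proof. Step 1: crossings.* For $0<\delta\le1$, let $H$ be the continuous sawtooth of period one with slope $1/\delta-1$ on $(0,\delta)$ and slope $-1$ on $(\delta,1)$, centered so that $|H|\le\frac12$. Let $\chi\ge0$ be a Lipschitz cutoff. Testing $\nabla\cdot(\mathbf q-\mathbf q')=0$ with $\chi H(D)$ gives

$$
\int\chi\nabla D\cdot(\mathbf q-\mathbf q')=\int\chi(1+H')\nabla D\cdot(\mathbf q-\mathbf q')+\int H\nabla\chi\cdot(\mathbf q-\mathbf q').
$$

The factor $1+H'$ is either zero or $1/\delta$, and in the second case $[D]\le\delta$. Minimizing the right side of (8) over $|\nabla D|$, we obtain

$$
\int\chi\nabla D\cdot(\mathbf q-\mathbf q')\ge-\frac12\int|\nabla\chi|\,|\mathbf q-\mathbf q'|-\frac1{2V}\int\chi\Big(\kappa^2M^2\delta+\frac{|\mathbf e|^2}{\delta}\Big).\tag{10}
$$

We take $\delta=e_0/m$, or let $\delta\to0$ if $e_0=0$.

*Step 2: reference flows.* Put $\mu=m+\|M\|$ and $X=(V+\mu)^2/V$. Then $\mathbb E\mu^2\le4m^2$ and $\mathbb EX\le4\gamma$. By (7), every state in the theorem has $V\|\mathbf g\|\le\mu$ and $\|\mathbf w\|\le\mu$.

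Fix $|\alpha|\le1$, $0<\epsilon\le\frac12$ and $r_0\le R<L/4$, and let $\mathbf p'=(\sin\alpha,\cos\alpha)$. For each point $\mathbf z$, solve (5) with $\mathbf e=0$ in the disc of radius $R$ about $\mathbf z$, with boundary values $\mathbf p'\cdot(\mathbf r-\mathbf z)$. Denote the resulting fields by $\mathbf g'$ and $\mathbf w'$.

Let $\langle\!\langle\cdot\rangle\!\rangle$ be the average over the disc, followed by the average over $\mathbf z$. By (7),
$$V^2\langle\!\langle g'^2\rangle\!\rangle+\langle\!\langle w'^2\rangle\!\rangle\le\|M\|^2 .$$

Let $\chi$ equal one for $|\mathbf r-\mathbf z|\le(1-\epsilon^2)R$ and fall linearly to zero at the rim. Its disc average $\chi_0$ does not depend on $R$, and

$$1-\chi_0\le2\epsilon^2,\qquad\langle\!\langle|\nabla\chi|^2\rangle\!\rangle\le 2/(\epsilon R)^2 .$$

Define $\mathbf W(\mathbf r)$ as the average of $\chi\mathbf w'(\mathbf r)$ over the centers $\mathbf z$ within distance $R$ of $\mathbf r$. This is a statistically homogeneous field which does not depend on the state under study. Since $\nabla\cdot(\chi\mathbf w')=\nabla\chi\cdot\mathbf w'$, Cauchy–Schwarz gives

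$$
\|\mathbf W\|\le\|M\|,\qquad\|\nabla\cdot\mathbf W\|\le\sqrt2\,\mu/(\epsilon R).\tag{11}
$$

Let $S$ be the reflection about $\mathbf z$ that reverses $\mathbf p'$. The function $-\phi'(S\mathbf r)$ has the same boundary values as $\phi'$. It solves (5) in the reflected medium, with flux $-S\mathbf q'(S\mathbf r)$. Uniqueness and (B) imply $\mathbb E\mathbf W=-S\,\mathbb E\mathbf W$, so

$$\mathbb E\mathbf W=\lambda\mathbf p',\qquad|\lambda|\le m .$$

The values of $\tilde{\mathbf W}=\mathbf W-\mathbb E\mathbf W$ are independent at distances beyond $4R+r_0\le5R$. Each Fourier coefficient $\tilde{\mathbf W}_{\mathbf k}=\langle\tilde{\mathbf W}e^{-i\mathbf k\cdot\mathbf r}\rangle$, including $\mathbf k=0$, therefore obeys

$$
\mathbb E|\tilde{\mathbf W}_{\mathbf k}|^2\le25\pi m^2R^2/L^2 .\tag{12}
$$

*Step 3: comparison.* Put $\mathbf b=\hat{\mathbf y}-\mathbf p'$, so that $|\mathbf b|\le|\alpha|$. Then $\nabla D=\mathbf b+\mathbf g-\mathbf g'$ and $\mathbf q-\mathbf q'=V\mathbf b+\mathbf w-\mathbf w'$. Using $\langle\mathbf g\rangle=0$ and $\langle\mathbf g\cdot\mathbf w\rangle=0$, we find

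$$
\begin{aligned}
\langle\!\langle\chi\nabla D\cdot(\mathbf q-\mathbf q')\rangle\!\rangle={}&\chi_0Vb^2+\chi_0\,\mathbf b\cdot\langle\mathbf w\rangle-\mathbf b\cdot\langle\mathbf W\rangle-\langle\mathbf g\cdot\tilde{\mathbf W}\rangle\\
&-\langle\!\langle\chi\,\mathbf g'\cdot(V\mathbf b+\mathbf w)\rangle\!\rangle+\langle\!\langle\chi\,\mathbf g'\cdot\mathbf w'\rangle\!\rangle .
\end{aligned}\tag{13}
$$

In each disc, $\mathbf g'$ is orthogonal to every divergence-free field. We may therefore replace $\chi$ by $\chi-1$ in the last two terms. The first of them is then at most $\sqrt2\,\epsilon X$ by Cauchy–Schwarz. The second is at most $\epsilon^2X/2$, because
$$\mathbf g'\cdot\mathbf w'\ge Vg'^2-M|\mathbf g'|\ge-M^2/4V .$$

By (10), the left side of (13) is at least $-\sqrt2X/(\epsilon R)-Y$, where

$$Y=\frac{e_0}{2V}\Big(\frac{\kappa^2\mu^2}{m}+m\Big),\qquad \mathbb EY\le2E,\qquad E=\frac{(1+\kappa^2)me_0}{V}.$$

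Finally, $\mathbf b\cdot\langle\mathbf w\rangle=-P\sin\alpha+(1-\cos\alpha)\langle w_y\rangle$ and $\mathbf b\cdot\mathbf p'=\cos\alpha-1$. Collecting terms, every state satisfies

$$
\chi_0P\sin\alpha\le(V+\mu)\alpha^2+|\alpha|\,|\tilde{\mathbf W}_0|+|\langle\mathbf g\cdot\tilde{\mathbf W}\rangle|+2X\Big(\epsilon+\frac1{\epsilon R}\Big)+Y .\tag{14}
$$

Only the third term on the right still depends on the state. In bounding it we may assume that $\epsilon$, as chosen below, is less than a small numerical constant. Otherwise the theorem follows from $P_c\le\mu$.

*Step 4: states with wandering at most $h$.* Choose $\epsilon=(h/L)^{2/5}$ and $R=L\sqrt\epsilon$. Then $R\ge h$ and $h/(\epsilon R)=\epsilon$. Integration by parts and (11) give
$$|\langle\mathbf g\cdot\tilde{\mathbf W}\rangle|\le h\|\nabla\cdot\mathbf W\|\le\sqrt2\,\mu\epsilon .$$
By (12), $\mathbb E|\tilde{\mathbf W}_0|\le Cm\sqrt\epsilon$.

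*Step 5: arbitrary states.* Choose $\epsilon=[\ln(L/r_0)]^{-2/5}$. Average (14) over the $n=\lceil\epsilon^{-2}\rceil$ radii $R_j=r_0\epsilon^{-3j}$, $j=1,\dots,n$. For small $\epsilon$ we have $(3n+1)\ln(1/\epsilon)\le\epsilon^{-5/2}$, so $R_n\le\epsilon L$. Hence $1/(\epsilon R_j)\le\epsilon$ and, by (12), $\mathbb E|\tilde{\mathbf W}_0|\le Cm\epsilon$ for every $j$.

For each $j$, split $\langle\mathbf g\cdot\tilde{\mathbf W}\rangle$ into three ranges of wave number.

- For $k>1/(\epsilon^2R_j)$, only the longitudinal part of $\tilde{\mathbf W}$ contributes, since $\mathbf g$ is a gradient. By (11) the contribution is at most $\|\mathbf g\|\,\epsilon^2R_j\|\nabla\cdot\mathbf W\|\le\sqrt2\,\epsilon X$.

- For $k\le\epsilon/R_j$, there are at most $2(\epsilon L/R_j)^2$ wave vectors. By (12), the norm $Z_j$ of this part of $\tilde{\mathbf W}$ obeys $\mathbb EZ_j^2\le Cm^2\epsilon^2$. The contribution is at most $\mu Z_j/V$, whose mean is at most $C\gamma\epsilon$.

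- The remaining bands, $\epsilon/R_j<k\le1/(\epsilon^2R_j)$, are disjoint for different $j$. The norms of $\mathbf g$ in these bands therefore sum to at most $\sqrt n\,\|\mathbf g\|$. The contribution averaged over $j$ is at most $\mu\|\mathbf g\|/\sqrt n\le\epsilon X$.

*Step 6.* The bounds in Steps 4 and 5 are uniform over the states considered. Apply (14) with both signs of $\alpha$, using $\chi_0\ge\frac12$ and $|\sin\alpha|\ge|\alpha|/2$. In both cases we get, for $0<\alpha\le1$,

$$
\mathbb EP_c\le C\Big[(V+m)\alpha+m\sqrt\epsilon+\frac{\gamma\epsilon+E}{\alpha}\Big].
$$

For $\alpha>1$ this follows from $P_c\le\mu$. The choice $\alpha=\sqrt\epsilon+\sqrt{E/(V+m)}$ proves the theorem. ∎

We now set $\mathbf e=0$. By (6) and (9), all steady states of a large sample obey

$$
F\sin\Phi_H=aV ,\tag{15}
$$

with an error that tends to zero in the mean, uniformly over the states. The probability that a sample admits *any* steady state with zero Hall angle is at most $\mathbb EP_c/(aV)$. It tends to zero for every $V>0$, however small $a$ is and however strong the pins are.

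The reduction of the angle can also be given exactly. For the force (4), multiply (3) by $\mathbf v$ and average. The pressure does no work. Neither does the potential, because $\rho(\phi)\mathbf v$ is divergence free. Thus $VF_x=\langle v^2+\mathbf v\cdot\mathbf d\rangle$, and in large samples

$$
\tan\Phi_H=a\,\frac{V^2}{\langle v^2+\mathbf v\cdot\mathbf d\rangle},\qquad\frac{aV}{V+m}\le\tan\Phi_H\le a .\tag{16}
$$

The lower bound uses (6) and the law of large numbers, $\|M\|\to m$. The upper bound uses $\langle v^2\rangle\ge V^2$.

If the flow is confined to channels covering an area fraction $\nu$, then $\langle v^2\rangle\ge V^2/\nu$ and so $\tan\Phi_H\le a\nu$. If $\tau\ge\tau_0$ everywhere, then $\mathbf v\cdot\mathbf d\ge\tau_0(|\mathbf v|-v_0)$, and so $\tan\Phi_H\le aV/(V+\tau_0/2)$ for $V\ge2v_0$. In that case the angle falls in proportion to $V$ as depinning is approached. This gives a precise form to the suppression reported in Ref. [5].

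Finite samples do lock. Take $\mathbf d=0$ and $\rho=1+\rho_1\cos2\pi\phi$, and let $V$ grow at fixed $L$. By (7), $\theta\to s$ in $L^2$, uniformly in $s$, so

$$P\to-2\pi\rho_1\langle U\sin2\pi(y+s)\rangle .$$

The allowed forces approach the interval $|P|\le2\pi|\rho_1U_1|$, where $U_1=\langle Ue^{-2\pi iy}\rangle$. A steady state with exactly zero Hall angle exists whenever $aV$ lies inside this interval. For Poisson pins $\mathbb E|U_1|^2\propto L^{-2}$, so the window has width of order $1/L$.

The same power holds at every velocity as a bound on the average over flow directions. Let the mean gradient of $\phi$ be $\mathbf p_j=(j/L,1)$ with $|j|\le L$. Theorem 1 applies to each $j$. The difference $D$ of two states changes by an integer around the torus, so $H(D)$ is periodic and (10) holds with $\chi=1$. This gives
$$(\mathbf p_j-\mathbf p_l)\cdot\langle\mathbf q-\mathbf q'\rangle\ge0 .$$
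The intervals of $\langle q_x\rangle$ for different $j$ are therefore ordered, and all lie within $\pm(V+\|M\|)$. Their widths equal those of the allowed ranges of $F_y$. In every sample, the mean width is thus at most $(V+\|M\|)/L$. We expect the rate in (9) to be far from optimal.

We have not derived (3) rigorously from (1). Shear rigidity and local bistability of individual vortices enter only through $\mathbf e$. The second term of (9) shows that a small remainder can restore only a small threshold, but we have not shown that the remainder is small in the simulations of Refs. [5,7]. Their thresholds may reflect these omitted effects as well as the sample size.

The distinction can be tested. Where (15) holds, the Hall angle contains no information beyond the current–voltage curve, so its decrease alone does not identify a glass. The informative quantity is $F\sin\Phi_H-aV$, followed as a function of sample size.

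In conclusion, steady incompressible vortex flow has a single ordered family of channel patterns, and it has no transverse critical force in an infinite isotropic sample. Its Hall angle is reduced according to (16) and remains nonzero at every finite velocity.

---

[1] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

[2] V. M. Vinokur, V. B. Geshkenbein, M. V. Feigel'man, and G. Blatter, Phys. Rev. Lett. **71**, 1242 (1993).

[3] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[4] L. Balents, M. C. Marchetti, and L. Radzihovsky, cond-mat/9608009; Phys. Rev. B **57**, 7705 (1998).

[5] K. Holmlund, cond-mat/9603061.

[6] K. Moon, R. T. Scalettar, and G. T. Zimányi, Phys. Rev. Lett. **77**, 2778 (1996); C. J. Olson and C. Reichhardt, Phys. Rev. B **61**, R3811 (2000).

[7] H. Fangohr, P. A. J. de Groot, and S. J. Cox, cond-mat/0005263.

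[8] S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998); T. Nattermann and S. Scheidl, cond-mat/0003052.

[9] A. B. Kolton, D. Domínguez, and N. Grønbech-Jensen, Phys. Rev. Lett. **83**, 3061 (1999).

[10] L. Chen, C. F. Lee, A. Maitra, and J. Toner, Phys. Rev. Lett. **129**, 188004 (2022).

[11] D. Stroud and D. J. Bergman, Phys. Rev. B **30**, 447 (1984); G. W. Milton, Phys. Rev. B **38**, 11296 (1988).

[12] This is the Browder–Minty theorem; see J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, Paris, 1969), Chap. 2.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Chaps. 10 and 11.

[14] S. N. Kruzhkov, Math. USSR Sb. **10**, 217 (1970).

[15] G. J. Minty, Duke Math. J. **29**, 341 (1962); L. Tartar, *The General Theory of Homogenization* (Springer, Berlin, 2009).
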